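# A short proof of the Corvaja–Zannier theorem on integral points on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corvaja and Zannier proved that the integral points of an affine surface lie on a curve when the divisors at infinity satisfy a certain numerical condition. We give a simpler proof, under the same hypotheses. The filtrations used in earlier proofs, the estimates for their terms and the lemma on bases adapted to two filtrations are replaced by one exchange argument, based on Bézout's theorem.

## §0. Introduction and statements

In [CZ1] Corvaja and Zannier derived Siegel's theorem on curves from the Schmidt Subspace Theorem, and in [CZ2] they extended the argument to surfaces. Their theorem on surfaces was later generalized by Levin [L], Autissier [A] and Ru and Vojta [RV], and expounded by Bilu [Bi]. This note gives a simpler proof of it.

To apply the Subspace Theorem one needs a basis of a Riemann–Roch space whose product is small at a given point. On a surface, that point may be close to two divisors at infinity. The earlier proofs obtain the basis in three steps. They filter the space by order of vanishing along each divisor, estimate the dimensions of the terms of each filtration, and invoke a lemma which provides a basis adapted to two filtrations at once.

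We take instead a basis whose product has the largest possible total order along the two divisors. If too many of its members had the same order along one divisor, Bézout's theorem would allow one of them to be exchanged for a better function. This gives the required estimate directly. After that, the only local fact needed is that a regular function is locally bounded.

Throughout, $k$ is a number field, $S$ is a finite set of places of $k$ containing the archimedean ones, and $\mathcal O_S$ is the ring of $S$-integers. We fix a smooth, geometrically irreducible projective surface $\tilde X$ over $k$, and an affine open subset $X$ with a closed embedding in $\mathbf A^m$, both defined over $k$. A point of $X(k)$ is *$S$-integral* if its coordinates belong to $\mathcal O_S$. We write
$$\tilde X\setminus X=D_1\cup\dots\cup D_r,$$
where the $D_i$ are distinct irreducible curves over $\bar k$.

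Both statements below are from [CZ2]. The first is the special case that is easiest to apply.

**Theorem 1.** *Suppose that $r\ge4$ and that no point lies on three of the $D_i$. Suppose also that, for some positive integers $p_1,\dots,p_r,c$, we have $p_ip_j(D_i.D_j)=c$ for all $i,j$. Then the $S$-integral points of $X$ lie on a curve.*

**Main Theorem.** *Let $r\ge2$, let $p_1,\dots,p_r$ be positive integers such that $D=p_1D_1+\dots+p_rD_r$ is ample, and let $\xi_i$ be the least positive root of*
$$(D-tD_i)^2=D_i^2t^2-2(D.D_i)t+D^2 .$$
*Suppose that*

*(i) no point lies on three of the $D_i$;*

*(ii) $2D^2\xi_i>(D.D_i)\xi_i^2+3D^2p_i$ for $i=1,\dots,r$.*

*Then the $S$-integral points of $X$ lie on a curve.*

The roots $\xi_i$ exist by Lemma 2.2. The curve may be reducible, and the $D_i$ need not be smooth, ample or transversal.

The proof occupies §2 and §3. It uses the Subspace Theorem, Northcott's theorem and textbook facts on surfaces, and it quotes no lemma from the papers above.

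## §1. Remarks and examples

The most compact earlier treatments we know are [A, §§2–3] and [Bi, §5]. One can also deduce the Main Theorem from the general inequality of [RV], but the proof of that inequality contains the filtration argument. The present proof dispenses with the following.

* **The lemma on two filtrations** [CZ2, Lemma 3.2]. It is proved by induction on the dimension in [CZ2] and [Bi], and is quoted in [A], [RV] and more recent work such as [WX].
* **The estimates for the spaces $H^0(ND-mD_i)$.** These come from restriction sequences in [CZ2, Lemmas 2.2, 2.3] and [A, Lemme 2.1], and from Riemann–Roch in [Bi]. The only dimension we need is that of $H^0(ND)$. The combinatorial Lemma 3.1 of [CZ2] is not needed either.
* **The local analysis at infinity.** We extract no convergent sequences of integral points and distinguish no cases. We use no Weil functions or metrized line bundles.

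Several ideas are inherited. The plan of applying the Subspace Theorem to bases of $H^0(ND)$ is that of [CZ2]. So is the numerical count, and our Lemma 2.1 is the Bézout form of their Lemma 2.2. Choosing a pair of divisors at every place, so as to merge the cases, is done in [A]. Working with finitely many bases instead of sequences is the practice of [L] and [RV].

The exchange of a basis vector is Steinitz's. It is well known that the bases adapted to one filtration are those of maximal total weight (see [RV]), and common bases for two ultrametric norms appear already in [GI]. Our maximal basis is in fact adapted to both filtrations, but the proof never has to formulate or verify this. The step we have not found elsewhere is to maximize the sum of the two orders and to read the vanishing estimate from maximality.

The count in §3 cannot be improved in general.

**Example 1.1.** In $\mathbf P^2$, let $D_1,\dots,D_4$ be the lines $x=0$, $y=0$, $z=0$ and $w=0$, where $w=x+y+z$. Take all $p_i=1$ and $N=1$, so that $\xi_i=4$. The $15$ quartic monomials in $x,y,z$, divided by $xyzw$, form a basis of $H^0(D)$. For $0\le m\le4$, exactly $5-m$ of them have order $m-1$ along $D_1$, which is equality in (3.1). Their product is $(xyz)^5/w^{15}$. Its order along $D_1$ is $5$, which is equality in (3.2).

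The next example shows why we treat only two divisors at a time, and hence where (i) is needed.

**Example 1.2.** Consider the basis $x,y,z$ of the linear forms, and the concurrent lines $x=0$, $y=0$, $x+y=0$. Exchanging $x$ or $y$ for $x+y$ raises the order of the product along the third line. We can choose the exchange so as to preserve the order along either one of the first two lines, but not along both.

Finally, the proof explains the form of (ii). If the sum in (3.2) is cut off at $\lambda N$, with $\lambda\le\xi_i$, the resulting coefficient of $N^3/6$ is
$$3(\lambda-p_i)D^2-3(D.D_i)\lambda^2+D_i^2\lambda^3 .$$
Its derivative in $\lambda$ is $3(D-\lambda D_i)^2$, so it increases up to $\lambda=\xi_i$. Condition (ii) says that its value there is positive.

## §2. Tools from intersection theory on surfaces

In this section we work over $\bar k$. For a divisor $E$ on $\tilde X$, put
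$$L(E)=\{f\in\bar k(\tilde X)^*:\ \operatorname{div}(f)+E\ge0\}\cup\{0\}.$$
If $D$ is ample, the Riemann–Roch theorem and Serre vanishing [H, V.1.6 and III.5.3] give
$$\dim L(ND)=\tfrac12N^2D^2+O(N).\tag{2.1}$$
We also use the fact that a rational function with no polar curve in a smooth open set is regular on that set [H, II.6.3A].

**Lemma 2.1.** *Let $C$ be an irreducible curve and $E$ a divisor with $e=(E.C)\ge0$. Then any $e+2$ linearly independent functions in $L(E)$ have a nonzero linear combination in $L(E-C)$.*

*Proof.* Choose $e+1$ distinct points of $C$. For $g\in L(E)$, it is one linear condition that the effective divisor $\operatorname{div}(g)+E$ pass through a given point. So some nonzero combination $g$ gives a divisor through all $e+1$ points. The intersection number of this divisor with $C$ is only $e$. By Bézout's theorem [H, V.1.4] it must contain $C$. ///

**Lemma 2.2.** *Let $D$ be ample and let $C$ be an irreducible curve. Then $q(t)=(D-tC)^2$ has a least positive root $\xi$, and $((D-tC).C)\ge0$ for $0\le t\le\xi$.*

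*Proof.* We have $q(0)=D^2>0$ and $q'(0)=-2(D.C)<0$, so there is a positive root if $C^2\le0$. If $C^2>0$, the Hodge index inequality $D^2C^2\le(D.C)^2$ [H, Ex. V.1.9] shows that the roots are real. They are positive because their sum and product are.

Since $q>0$ on $[0,\xi)$, we have $q'(\xi)\le0$. The affine function $q'(t)=-2((D-tC).C)$ is thus $\le0$ at both ends of $[0,\xi]$, and hence on the whole interval. ///

## §3. Proofs

*Proof of the Main Theorem.* We first find, for each pair $D_i,D_j$, a basis of $L(ND)$ whose product vanishes along both curves. Compactness then shows that one of these finitely many products is small at any given point and place. The Subspace Theorem finishes the proof.

**Lemma 3.1.** *For all large $N$ and all $i\ne j$, the space $L(ND)$ has a basis whose product $F$ satisfies $\operatorname{ord}_{D_i}F\ge Np_i$ and $\operatorname{ord}_{D_j}F\ge Np_j$.*

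*Proof.* Let $d=\dim L(ND)$. Functions with distinct orders along a curve are linearly independent, so $\operatorname{ord}_{D_i}$ and $\operatorname{ord}_{D_j}$ take finitely many values on $L(ND)\setminus\{0\}$. We may therefore choose a basis $B$ whose product $F$ makes
$$\operatorname{ord}_{D_i}F+\operatorname{ord}_{D_j}F$$
as large as possible. By symmetry it is enough to estimate the first term.

Write $C,p,\xi$ for $D_i,p_i,\xi_i$. Split $B$ into the sets
$$B_m=\{f\in B:\ \operatorname{ord}_Cf=m-Np\}\subset L(ND-mC),\qquad m=0,1,2,\dots$$
We claim that
$$\#B_m\le1+((ND-mC).C)\qquad\text{for }0\le m\le\xi N.\tag{3.1}$$
The intersection number here is nonnegative by Lemma 2.2. So if (3.1) fails, Lemma 2.1 gives a nonzero function $g=\sum_{f\in B_m}c_ff$ in $L(ND-(m+1)C)$. Among the $f$ with $c_f\ne0$, take one of least order along $D_j$ and replace it by $g$. The result is again a basis, and
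$$\operatorname{ord}_Cg>\operatorname{ord}_Cf,\qquad\operatorname{ord}_{D_j}g\ge\operatorname{ord}_{D_j}f.$$
This contradicts the choice of $B$, and (3.1) follows.

A member of $B_m$ has order $(\xi-p)N-(\xi N-m)$ along $C$. We sum over $B$, discard the positive contributions $m-\xi N$ with $m>\xi N$, and apply (3.1):
$$\operatorname{ord}_CF\ \ge\ (\xi-p)Nd-\sum_{0\le m\le\xi N}(\xi N-m)\bigl(1+N(D.C)-mC^2\bigr).\tag{3.2}$$
The last sum is
$$N^3\int_0^\xi(\xi-t)\bigl((D.C)-tC^2\bigr)\,dt+O(N^2)=N^3\Bigl(\frac{(D.C)\xi^2}{2}-\frac{C^2\xi^3}{6}\Bigr)+O(N^2).$$
Using (2.1), and then the equation $C^2\xi^2=2(D.C)\xi-D^2$, we obtain
$$\begin{aligned}\operatorname{ord}_CF&\ge\frac{N^3}{6}\Bigl(3(\xi-p)D^2-3(D.C)\xi^2+C^2\xi^3\Bigr)+O(N^2)\\&=\frac{N^3}{6}\Bigl(2D^2\xi-(D.C)\xi^2-3D^2p\Bigr)+O(N^2).\end{aligned}$$
The coefficient of $N^3$ is positive by (ii), so $\operatorname{ord}_CF\ge Np$ for large $N$. ///

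Fix $N$ as in the lemma, with $d\ge2$. For each pair $i<j$, fix a basis $B_{ij}$ given by the lemma, and call its product $F_{ij}$. Fix also a basis $\varphi_1=1,\varphi_2,\dots,\varphi_d$ of $L(ND)$. All these functions are regular on $X$, so they are polynomials in the coordinates.

Enlarging $k$ and $S$ only adds integral points, and a curve over a larger field can be replaced by the union of its conjugates. We may thus assume that the $D_i$ are defined over $k$, that the $\varphi_\ell$ have coefficients in $\mathcal O_S$, and that the members of each $B_{ij}$ are $k$-linear forms in the $\varphi_\ell$.

The open sets
$$U_{ij}=\tilde X\setminus\bigcup_{h\ne i,j}D_h\qquad(i<j)$$
cover $\tilde X$, by (i). The function $F_{ij}\varphi_\ell$ has no pole on $X$, and by Lemma 3.1 it has none along $D_i$ or $D_j$. Hence it is regular on $U_{ij}$.

Let $v\in S$. It follows that every point of $\tilde X(k_v)$ has a $v$-adic neighbourhood on which, for some pair $i<j$, the functions $F_{ij}\varphi_1,\dots,F_{ij}\varphi_d$ are bounded. Since $\tilde X(k_v)$ is compact, there is a constant $c_v>0$ such that every $P\in X(k)$ satisfies
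$$|F_{ij}(P)|_v\,\max_\ell|\varphi_\ell(P)|_v\le c_v\qquad\text{for some }i<j.\tag{3.3}$$

We now state the Diophantine input. Normalize $|\cdot|_v$ to be the power $[k_v:\mathbf Q_v]/[k:\mathbf Q]$ of the absolute value extending the usual one on $\mathbf Q$. For $x\in k^d\setminus\{0\}$, let $H(x)=\prod_v\max_\ell|x_\ell|_v$ be the projective height.

**Subspace Theorem** (Schmidt, Schlickewei; see [S, Thm. 1D′] or [BG, Ch. 7]). *Let $d\ge2$ and $\epsilon>0$. For each $v\in S$, let $L_{1v},\dots,L_{dv}$ be linearly independent linear forms in $d$ variables over $k$. Then finitely many hyperplanes of $k^d$ contain all nonzero $x\in\mathcal O_S^d$ with*
$$\prod_{v\in S}\prod_{\ell=1}^d|L_{\ell v}(x)|_v\le H(x)^{-\epsilon}.$$

Let $P$ be an $S$-integral point and put $x=(\varphi_1(P),\dots,\varphi_d(P))$. This is a nonzero vector in $\mathcal O_S^d$, so $H(x)\le\prod_{v\in S}\max_\ell|x_\ell|_v$. For each $v\in S$, choose a pair as in (3.3), and let $L_{1v},\dots,L_{dv}$ be the linear forms expressing the members of $B_{ij}$ in terms of the $\varphi_\ell$. Multiplying the inequalities (3.3) gives
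$$\prod_{v\in S}\prod_{\ell=1}^d|L_{\ell v}(x)|_v\le\frac{\kappa}{H(x)},\qquad\kappa=\prod_{v\in S}c_v .$$

Only finitely many systems of forms occur as $P$ varies. By the Subspace Theorem with $\epsilon=1/2$, the vectors $x$ with $H(x)\ge\kappa^2$ lie in finitely many hyperplanes. So do the others, since by Northcott's theorem [BG, Ch. 2] they represent finitely many points of $\mathbf P^{d-1}(k)$.

The $\varphi_\ell$ are linearly independent, so each of these hyperplanes corresponds to a nonzero regular function on $X$. The product of these functions is nonzero and vanishes at every $S$-integral point. Hence these points lie on a curve. ///

*Proof of Theorem 1.* We check the hypotheses of the Main Theorem, following [CZ2]. For $D=\sum p_iD_i$ we have
$$D^2=r^2c,\qquad(D.D_i)=rc/p_i,\qquad D_i^2=c/p_i^2.$$
Every irreducible curve other than the $D_i$ meets $D$, because the affine surface $X$ contains no complete curve. So $D$ is ample by the Nakai–Moishezon criterion [H, V.1.10].

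Since $(D-tD_i)^2=c(r-t/p_i)^2$, we have $\xi_i=rp_i$. The left side of (ii) minus the right side is then $r^2cp_i(r-3)$, which is positive for $r\ge4$. ///
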